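\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}

\begin{document}

\title[A short proof of the logarithmic structure theorem]{A short proof of the logarithmic structure theorem for multiplicative functions with small partial sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a multiplicative function with $|\Lambda_f|\le D\Lambda$ whose sum up to $x$ has modulus at most $x(\log Q)^{A-D-1}/(\log x)^A$ for $x\ge Q$, where $A>D+1$. Koukoulopoulos proved that $[Q,\infty)$ splits into at most $D+1$ intervals, on each of which the logarithmic average of $\Re(f(p))$ is an integer, up to an error that is uniform in $f$ and $Q$. We give a short proof that needs no sieve, no divisor sums and no induction. Using the maximum principle and Taylor expansion, we show that $\exp(\sum_{p\le x}\Re(f(p))/p)\asymp\max_{0\le j\le D}|L^{(j)}(1,f)|/(\log x)^j$ for all $x\ge Q$. The theorem follows at once, with a closed formula for the intervals. We also recover the companion theorem on the zeroes of $L(s,f)$.
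\end{abstract}

\maketitle

\section{Introduction}

\subsection{A heuristic argument}
Given a multiplicative function $f:\N\to\C$, put
\[
L(s,f)=\sum_{n=1}^\infty\frac{f(n)}{n^s}
\qquad\text{and}\qquad
E(x)=\exp\bigg(\sum_{p\le x}\frac{\Re(f(p))}{p}\bigg).
\]
The Euler product suggests that $E(x)\asymp|L(1+1/\log x,f)|$. Suppose that $L(1+w,f)$ is close to a polynomial $a_0+a_1w+\cdots+a_Dw^D$ for small $w>0$. Away from its roots, a polynomial is about as large as its largest term, so we expect that
\[
\log E(x)=\max_{0\le j\le D}\big(\log|a_j|-j\log\log x\big)+O(1).
\]
The maximum is a convex, piecewise linear function of $\log\log x$ with integer slopes. Where its slope is $-j$, the numbers $\Re(f(p))$ have logarithmic average $-j$.

In this note we make this argument rigorous. The outcome is a short proof of a recent structure theorem of Koukoulopoulos \cite{K26}.

\subsection{The class of functions $\CF_{A,D}(Q)$}
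Let $D\in\N$, $A>D+1$ and $Q\ge3$. Define $\Lambda_f$ by $f\log=f*\Lambda_f$, and write $S(x)=\sum_{n\le x}f(n)$. As in \cite{K26}, a multiplicative function $f$ belongs to $\CF_{A,D}(Q)$ if
\begin{equation}\label{eq:Lambda}
|\Lambda_f|\le D\Lambda,
\end{equation}
where $\Lambda$ is von Mangoldt's function, and
\begin{equation}\label{eq:small}
|S(x)|\le \frac{x(\log Q)^{A-D-1}}{(\log x)^A}\qquad(x\ge Q).
\end{equation}

By \eqref{eq:Lambda}, we have $|f(p)|\le D$. Moreover, for $\Re(s)>1$ the series $L(s,f)$ converges absolutely and is the exponential of
\begin{equation}\label{eq:Euler}
\log L(s,f):=\sum_{n\ge2}\frac{\Lambda_f(n)}{n^s\log n}=\sum_p\frac{f(p)}{p^s}+O_D(1).
\end{equation}
By \eqref{eq:small} and partial summation,
\begin{equation}\label{eq:Mellin}
L(s,f)=s\int_1^\infty\frac{S(x)}{x^{s+1}}\,\dee x\qquad(\Re(s)\ge1).
\end{equation}
As $A>D+1$, we may differentiate $D$ times under the integral sign, the derivatives at $s=1$ being one-sided. We set
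\[
a_j=\frac{L^{(j)}(1,f)}{j!}\quad(0\le j\le D),\qquad
P(w)=\sum_{j=0}^Da_jw^j,\qquad
M(x)=\max_{0\le j\le D}\frac{|a_j|}{(\log x)^j}.
\]
The \emph{multiplicity} $m$ of the zero of $L(s,f)$ at $s=1$ is the least $j$ with $a_j\ne0$. Our proof will show that there is such a $j\le D$.

\subsection{New results}
Our main contribution is a new proof of the following result, which is Theorem 1.1 of \cite{K26}.\footnote{The statement there reads $Q\ge1$, although the class is defined only for $Q\ge3$. If the definition is extended to $1<Q<3$, then $\CF_{A,D}(Q)\subset\CF_{A,D}(3)$ and only the prime $2$ is affected.}

\begin{theorem}[Koukoulopoulos]\label{thm:main}
Let $D\in\N$, $A>D+1$, $Q\ge3$ and $f\in\CF_{A,D}(Q)$. Then $m\le D$, and there are points
\[
Q=Q_{D+1}\le Q_D\le\cdots\le Q_{m+1}<Q_m=\infty
\]
with the following property. If $m\le j\le D$ and $I$ is a compact subinterval of $[Q_{j+1},Q_j)$, then
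\begin{equation}\label{eq:main}
\sum_{p\in I}\frac{\Re(f(p))+j}{p}=O_{A,D}(1).
\end{equation}
\end{theorem}

We prove it in a more explicit form.

\begin{theorem}\label{thm:max}
Under the same hypotheses,
\begin{equation}\label{eq:max}
E(x)\asymp_{A,D}M(x)\qquad(x\ge Q).
\end{equation}
Moreover, in Theorem \ref{thm:main} we may take
\begin{equation}\label{eq:Qj}
\log Q_j=\max\bigg\{\log Q,\ \min_{\substack{0\le i<j\\ a_i\ne0}}\ \max_{j\le k\le D}\Big|\frac{a_k}{a_i}\Big|^{1/(k-i)}\bigg\}\qquad(m<j\le D).
\end{equation}
\end{theorem}

For example, if $D=1$ and $m=0$, then $\log Q_1=\max\{\log Q,|L'(1,f)/L(1,f)|\}$. A remark at the end of Section \ref{sec:proof} shows that \eqref{eq:main} also holds with $f(p)$ in place of $\Re(f(p))$.

The second theorem of \cite{K26} concerns the class $\CF_D^{\mathrm{strong}}(Q)$, in which \eqref{eq:small} is replaced by
\begin{equation}\label{eq:strong}
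|S(x)|\le\frac{x^{1-1/\log Q}}{(\log x)^{D+1}}\qquad(x\ge Q).
\end{equation}
It is not needed for Theorem \ref{thm:main}, but our method gives it quickly, so we include it.

\begin{theorem}[Koukoulopoulos]\label{thm:zeroes}
For each $D\in\N$ there is $c_0\in(0,1]$ such that the following holds for all $Q\ge3$ and $f\in\CF_D^{\mathrm{strong}}(Q)$. Let $\rho_1,\dots,\rho_d$ be the zeroes of $L(s,f)$ in the disc $|s-1|\le c_0/\log Q$, repeated according to multiplicity and ordered by increasing distance from $1$. Put $\rho_0=1$, $\rho_{d+1}=1+c_0/\log Q$ and $e^{1/0}=\infty$. Then $d\le D$, and \eqref{eq:main} holds with error $O_D(1)$ whenever $m\le j\le d$ and $I$ is a compact subinterval of $[e^{1/|\rho_{j+1}-1|},e^{1/|\rho_j-1|})$.
\end{theorem}

\subsection{Relation to earlier work}
For completely multiplicative $f$ and $D=1$, a stronger form of Theorem \ref{thm:main} appears in \cite[Theorem 2.1]{K13}. A simpler argument for Dirichlet characters is given in \cite[Theorem 22.5]{K19}, and the proof in \cite{K26} extends that argument to the general case. It begins by removing the integers with a small prime factor. This requires the fundamental lemma of the sieve and an adaptation of estimates of Sachpazis \cite{Sach}. It then evaluates sifted sums of the divisor functions $\tau_k$ and of $\tau_k*f$ by the hyperbola method, and constructs the $Q_j$ by induction. We know of no other proof for general $D$. None of these steps is used here.

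The closest precedent for our approach is Lemma 4.1 of Koukoulopoulos and Soundararajan \cite{KS}. They compare the Taylor expansion of $L(\sigma,f)$ at $1$ with the lower bound $|L(\sigma,f)|\gg(\sigma-1)^D$, and deduce that $m\le D$ and $E(x)\asymp_f(\log x)^{-m}$. We borrow this comparison. To make it uniform, we keep the whole Taylor polynomial, and we bound the remainder in terms of $E(Q)$. A sifted analogue of the inequality $M(x)\ll E(x)$ is Lemma 2.4(b) of \cite{K26}.

The obstacle to a uniform remainder is that \eqref{eq:small} says nothing about $x<Q$. The trivial bound for the contribution of this range to \eqref{eq:Mellin} is $(\log Q)^D$, whereas $E(Q)$ may be as small as $(\log Q)^{-D}$. In \cite{K13,K26}, small integers are dealt with by sieving. We use instead the fact that their contribution is an entire function of exponential type. It is therefore controlled by its values on the line $\Re(s)=1+1/\log Q$, where the Euler product is available.

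The tools themselves are classical. Lemma \ref{lem:Euler}(b) is a routine variant of an estimate of Granville and Soundararajan (see \cite[Lemma 2.2]{K26}). Lemma \ref{lem:PL} is a Phragm\'en--Lindel\"of argument, with the division by a polynomial familiar from \cite{Rad}. The points \eqref{eq:Qj} come from the Newton polygon of $P$, and Section \ref{sec:zeroes} uses the usual way of counting zeroes from a dominant term.

\subsection*{Notation}
From now on, implied constants depend at most on $A$ and $D$.

\section{Analytic estimates}

All we need to know about primes are the Chebyshev--Mertens estimates
\[
\sum_{p\le y}\frac{\log p}{p}\ll\log y,\qquad
\sum_{y<p\le x}\frac1p\le\log\frac{\log x}{\log y}+O(1),\qquad
\sum_{p>x}\frac1{p^{1+1/\log x}}\ll1.
\]
They hold for $x\ge y>1$, and the second is an equality when $y\ge2$.

\begin{lemma}\label{lem:Euler}
Let $f$ be a multiplicative function satisfying \eqref{eq:Lambda}, and let $x\ge3$.
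\begin{enumerate}
\item[(a)] We have $E(x)\gg(\log x)^{-D}$. For $3\le y\le x$, we have
\[
\Big(\frac{\log y}{\log x}\Big)^D\ll\frac{E(x)}{E(y)}\ll\Big(\frac{\log x}{\log y}\Big)^D.
\]
\item[(b)] If $\Re(z)=1$, then
\[
\log L(1+z/\log x,f)=\sum_{p\le x}\frac{f(p)}p+O\big(\log(2|z|)\big).
\]
In particular, $|L(1+1/\log x,f)|\asymp E(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This follows from Mertens' estimate, since $|f(p)|\le D$.

(b) Take $s=1+z/\log x$ in \eqref{eq:Euler}. The primes $p>x$ contribute $O(1)$. With $y=x^{1/|z|}$, we have $|p^{-z/\log x}-1|\le\min\{2,\log p/\log y\}$. Hence
\[
\sum_{p\le x}\frac{|p^{-z/\log x}-1|}{p}\le\frac1{\log y}\sum_{p\le y}\frac{\log p}p+\sum_{y<p\le x}\frac2p\le2\log|z|+O(1).\qedhere
\]
\end{proof}

The next lemma takes the place of the sieve. Its point is that the conclusion does not depend on the size of $\phi$.

\begin{lemma}\label{lem:PL}
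Let $\phi:[0,1]\to\C$ be integrable and let $H(z)=\int_0^1\phi(v)e^{-zv}\,\dee v$. Suppose that $|H(z)|\le B|z|^k$ on the line $\Re(z)=1$, where $k\in\N$. Then $|H(z)|\le e^23^kB$ for $|z|\le1$.
\end{lemma}

\begin{proof}
In the half-plane $\Re(z)\le1$, we have $|e^zH(z)|\le e\int_0^1|\phi|$. Thus the function
\[
G(z)=\frac{e^zH(z)}{(2-z)^k}
\]
is holomorphic in this half-plane and tends to $0$ there as $|z|\to\infty$. On the boundary we have $|2-z|=|z|$, so that $|G(z)|\le eB$. By the maximum principle, $|G(z)|\le eB$ throughout the half-plane, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:Taylor}
Let $f\in\CF_{A,D}(Q)$ and $\eps=\min\{1,(A-D-1)/2\}$. For $0\le w\le1/(2\log Q)$, we have
\[
L(1+w,f)=P(w)+O\big(E(Q)(w\log Q)^{D+\eps}\big).
\]
\end{lemma}

\begin{proof}
Write $q=\log Q$ and $\phi(v)=qS(Q^v)/(Q^vE(Q))$, and let
\[
H(z)=\int_0^1\phi(v)e^{-zv}\,\dee v,\qquad T(z)=\int_1^\infty\phi(v)e^{-zv}\,\dee v.
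\]
The substitution $x=Q^v$ turns \eqref{eq:Mellin} into
\begin{equation}\label{eq:split}
L(1+z/q,f)=E(Q)\,(1+z/q)\big(H(z)+T(z)\big)\qquad(\Re(z)\ge0).
\end{equation}

We first treat $T$. By \eqref{eq:small} and Lemma \ref{lem:Euler}(a),
\[
|\phi(v)|\le\frac{v^{-A}}{q^DE(Q)}\ll v^{-A}\qquad(v\ge1).
\]
In particular, $T(z)\ll1$ for $\Re(z)\ge0$. For every $t\ge0$, we have
\[
e^{-t}-\sum_{j=0}^D\frac{(-t)^j}{j!}\ll\min\{t^D,t^{D+1}\}\le t^{D+\eps}.
\]
We take $t=uv$ and integrate against $\phi(v)$. Since $\int_1^\infty v^{D+\eps-A}\,\dee v\ll1$, we find that $T(u)$ equals a polynomial of degree $\le D$ with coefficients $O(1)$, plus $O(u^{D+\eps})$, for all $u\ge0$.

Next, we treat $H$. On the line $\Re(z)=1$, Lemma \ref{lem:Euler}(b) gives $L(1+z/q,f)\ll E(Q)|z|^k$ for some $k=k(D)\in\N$. On this line we also have $|1+z/q|\ge1$ and $T(z)\ll1$, so $H(z)\ll|z|^k$ by \eqref{eq:split}. Lemma \ref{lem:PL} now yields
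\begin{equation}\label{eq:H}
H(z)\ll1\qquad(|z|\le1).
\end{equation}
By Cauchy's inequalities, the Taylor coefficients of $H$ at $0$ are uniformly $O(1)$. Hence, for $0\le u\le1/2$, $H(u)$ also equals a polynomial of degree $\le D$ with coefficients $O(1)$, plus $O(u^{D+\eps})$.

We insert both expansions into \eqref{eq:split} with $z=u=wq$, and absorb the term of degree $D+1$ into the error. This expresses $L(1+w,f)$ as a polynomial in $w$ of degree $\le D$, plus $O(E(Q)(wq)^{D+\eps})$. By the uniqueness of Taylor expansions, the polynomial is $P$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:max}}\label{sec:proof}

We begin with \eqref{eq:max}. By Lemma \ref{lem:Euler},
\[
E(Q)\Big(\frac{\log Q}{\log x}\Big)^D\ll E(x)\asymp|L(1+1/\log x,f)|\qquad(x\ge Q).
\]
So, for $w=1/\log x$ and $x\ge Q^2$, the error in Lemma \ref{lem:Taylor} is $\ll(\log Q/\log x)^\eps\,|L(1+w,f)|$. Consequently, there is a constant $C=C(A,D)\ge2$ such that
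\begin{equation}\label{eq:relative}
\bigg|\frac{P(1/\log x)}{L(1+1/\log x,f)}-1\bigg|\le\frac12\qquad(x\ge Q^C).
\end{equation}
Now let $x\ge Q$ and $t\in[1/(2C),1/C]$. Applying \eqref{eq:relative} at $x^{1/t}$, and then Lemma \ref{lem:Euler}, we get
\[
|P(t/\log x)|\asymp E(x^{1/t})\asymp E(x).
\]
On the space of polynomials of degree $\le D$, the maximum modulus on $[1/(2C),1/C]$ and the largest modulus of a coefficient are both norms. They are thus comparable, with constants depending only on $C$ and $D$. For the polynomial $t\mapsto P(t/\log x)$, the first norm is $\asymp E(x)$ and the second equals $M(x)$. This proves \eqref{eq:max}. In particular, $P\ne0$, so $m\le D$.

It remains to read off the transition points. Call an index $i$ \emph{dominant at $x$} if $|a_i|/(\log x)^i=M(x)$. Let $Q_{D+1}=Q$ and $Q_m=\infty$, and define the other $Q_j$ by \eqref{eq:Qj}. The latter are finite, because $i=m$ is allowed in the minimum. When $i<k$ and $a_i\ne0$, the inequality $|a_i|/(\log x)^i\ge|a_k|/(\log x)^k$ means that $\log x\ge|a_k/a_i|^{1/(k-i)}$. Therefore, for $x\ge Q$ and $m\le j\le D+1$,
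\[
x\ge Q_j\quad\iff\quad\text{some index $i<j$ is dominant at $x$}.
\]
It follows that $Q_{j+1}\le Q_j$, and that $j$ is dominant at every point of $[Q_{j+1},Q_j)$. If $[y,z]$ lies in this interval, then \eqref{eq:max} and Mertens' estimate give
\[
\sum_{y<p\le z}\frac{\Re(f(p))}p=\log\frac{M(z)}{M(y)}+O(1)=-j\log\frac{\log z}{\log y}+O(1)=-\sum_{y<p\le z}\frac jp+O(1).
\]
A prime equal to $y$ contributes $O(1)$, so \eqref{eq:main} holds. Both theorems are proved. \qed

\begin{rem*}
The same argument controls imaginary parts. By Lemma \ref{lem:Euler}(b) and \eqref{eq:relative}, for $x\ge Q^C$ the sum $\sum_{p\le x}\Im(f(p))/p$ is within $O(1)$ of a continuous branch of $\arg P(1/\log x)$. On a real interval where $P$ does not vanish, the argument of each linear factor of $P$ varies by at most $\pi$. As the primes in $[Q,Q^C]$ contribute $O(1)$, we conclude that
\[
\sum_{y<p\le z}\frac{\Im(f(p))}p=O(1)\qquad(z\ge y\ge Q).
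\]
\end{rem*}

\section{Zeroes}\label{sec:zeroes}

\begin{proof}[Proof of Theorem \ref{thm:zeroes}]
Since $x^{-1/\log Q}\le\log Q/\log x$, we have $f\in\CF_{D+2,D}(Q)$. The previous sections thus apply with $A=D+2$, and we take the points $Q_j$ from Theorem \ref{thm:max}.

In the proof of Lemma \ref{lem:Taylor}, condition \eqref{eq:strong} gives $\phi(v)\ll e^{-v}v^{-D-1}$ for $v\ge1$. Hence $T$ is holomorphic and $O(1)$ in the disc $|z|<1$. By \eqref{eq:split} and \eqref{eq:H}, we have $L(1+w,f)\ll E(Q)$ for $|w|<1/\log Q$. Cauchy's inequalities then imply that
\begin{equation}\label{eq:complex}
L(1+w,f)=P(w)+O\big(E(Q)(|w|\log Q)^{D+1}\big)\qquad\Big(w\in\C,\ |w|\le\frac1{2\log Q}\Big).
\end{equation}

Let $K\ge2$, and for $m\le j\le D$ let $J_j$ be the possibly empty interval $[Q_{j+1}^K,Q_j^{1/K})$. If $x\in J_j$, then $j$ is dominant at $x^{1/K}$, at $x$ and at $x^K$. Thus $|a_i|/(\log x)^i\le M(x)/K$ for all $i\ne j$. On the circle $|w|=1/\log x$, the error in \eqref{eq:complex} is
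\[
\ll E(x)\frac{\log Q}{\log x}\ll\frac{M(x)}{K}
\]
by Lemma \ref{lem:Euler}(a) and \eqref{eq:max}. So $L(1+w,f)=a_jw^j(1+O(1/K))$ on this circle. We fix $K$ large enough in terms of $D$. By Rouch\'e's theorem,
\begin{equation}\label{eq:count}
\text{$L(s,f)$ has exactly $j$ zeroes in $|s-1|\le1/\log x$ whenever $x\in J_j$.}
\end{equation}

We measure subsets of $(1,\infty)$ by $\dee x/(x\log x)$. The points of $[Q,\infty)$ lying in no $J_j$ are covered by the intervals $[Q_i^{1/K},Q_i^K)$ with $m<i\le D+1$, so they form a set of measure at most $(2D+2)\log K$. If $c_0=K^{-2D-3}$, then $[Q,Q^{1/c_0}]$ has larger measure, so it meets some $J_j$. By \eqref{eq:count}, this gives $d\le D$.

Finally, let $j$ and $I$ be as in the theorem. For $x$ in the interior of $I$, the disc $|s-1|\le1/\log x$ contains exactly $j$ zeroes. By \eqref{eq:count}, such an $x$ lies in no $J_i$ with $i\ne j$. Hence $I\setminus J_j$ is a union of at most two intervals of measure $O(1)$, and its primes contribute $O(1)$ to \eqref{eq:main} by Mertens' estimate. The primes in $I\cap J_j$ contribute $O(1)$ by Theorem \ref{thm:main}.
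\end{proof}

\begin{thebibliography}{Kou26}

\bibitem[Kou13]{K13}
D.~Koukoulopoulos, \emph{On multiplicative functions which are small on average}, Geom. Funct. Anal. \textbf{23} (2013), 1569--1630.

\bibitem[Kou19]{K19}
D.~Koukoulopoulos, \emph{The distribution of prime numbers}, Graduate Studies in Mathematics 203, American Mathematical Society, 2019.

\bibitem[Kou26]{K26}
D.~Koukoulopoulos, \emph{A logarithmic structure theorem for multiplicative functions with small partial sums}, arXiv:2605.01412, 2026.

\bibitem[KS20]{KS}
D.~Koukoulopoulos and K.~Soundararajan, \emph{The structure of multiplicative functions with small partial sums}, Discrete Anal. 2020:6, 19 pp.

\bibitem[Rad59]{Rad}
H.~Rademacher, \emph{On the Phragm\'en--Lindel\"of theorem and some applications}, Math. Z. \textbf{72} (1959), 192--204.

\bibitem[Sac24]{Sach}
S.~Sachpazis, \emph{On multiplicative functions with small partial sums}, Int. Math. Res. Not. IMRN (2024), no.~4.

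\end{thebibliography}

\end{document}
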